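\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathsf P}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cross}{\mathrm{cr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Morava-Euler Characteristics via Counting Points of Polynomial Functors}
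\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Morava $K(n)$ Euler characteristic of a $\pi$-finite space is given, at all heights $n$ at once, by a single Laurent polynomial in the Euler characteristics $p^{\binom nk}$ of the Eilenberg-MacLane spaces. This answers a question of Yanovski, and extends to all $\pi$-finite spaces the form of the Hopkins-Kuhn-Ravenel formula for finite groups. For a $p$-space, the same polynomial returns the homotopy cardinality at $n=-1$. The main ingredient is an exact counting theorem for set-valued subfunctors of polynomial functors, which also applies to every restriction-closed property of tensors over a finite field.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection{Counting at every height}

A space is \emph{$\pi$-finite} if it has finitely many components, and their homotopy groups are finite and almost all trivial. It is a \emph{$p$-space} if these groups are $p$-groups. The most basic measure of the size of a $\pi$-finite space is the homotopy cardinality of Baez and Dolan \cite{BD},
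\[
    |X|=\sum_{x\in\pi_0X}\ \prod_{k\ge1}|\pi_k(X,x)|^{(-1)^k}.
\]
Once a prime $p$ is fixed, chromatic homotopy theory supplies infinitely many more. At each height $n\ge0$, the Morava $K$-theory $K(n)^*(X)$ is finite dimensional over its coefficients. The \emph{Morava-Euler characteristic} $\chi_n(X)$ is the dimension of its even part minus that of its odd part. A theorem of Lurie turns the computation of this integer into a counting problem.

\begin{thm}[{\cite[Corollary 4.8.6]{Lur}}]\label{Lurie}
For every $\pi$-finite space $X$, the integer $\chi_n(X)$ is the number of homotopy classes of maps $B\ZZ_p^n\to X$.
\end{thm}

We are interested in the way this number depends on $n$. There are two classical cases. For a finite group $G$, Hopkins, Kuhn and Ravenel \cite[Theorem B]{HKR} express $\chi_n(BG)$ through the abelian subgroups of $G$, and the result is a polynomial in $p^n$ with rational coefficients. Formulas of this kind have since been obtained for orbispaces and many infinite groups \cite{LPS,HP}. For Eilenberg-MacLane spaces, the computation of Ravenel and Wilson \cite{RW} gives
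\[
    \chi_n(B^kC_p)=p^{\binom nk}.
\]

For a general $\pi$-finite $p$-space, Yanovski \cite[Theorem B]{Yan} proved that $n\mapsto\chi_n(X)$ is $\ell$-adically continuous whenever $\ell\mid p-1$, and that its limit at $n=-1$ is $|X|$. The proof produces no formula for the sequence. However, all the examples computed there have the following shape.

\begin{defn}
An \emph{exponent} is a polynomial $f\in\QQ[n_1,\dots,n_s]$ with $f(\ZZ^s)\subseteq\ZZ$. A function $\NN^s\to\QQ$ is an \emph{expolynomial} if it is a finite sum $\sum_i c_i\,p^{f_i(n)}$, with rational $c_i$ and exponents $f_i$.
\end{defn}

\begin{qst}[{\cite[end of \S3]{Yan}}]
Is $n\mapsto\chi_n(X)$ an expolynomial for every $\pi$-finite $p$-space $X$?
\end{qst}

The difficulty is already visible for the two-stage Postnikov towers singled out in \cite{Yan}. There one has to count the forms $\omega\in\bigwedge^d\FF_p^n$ with $\omega^m=0$. For $d=2$ this is done using normal forms, but for $d>2$ there is no classification of $d$-forms to appeal to.

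\subsubsection{The Euler polynomial}

Our main result answers the question, at every prime and without assuming that $X$ is a $p$-space.

\begin{thmx}\label{MainA}
Let $p$ be a prime and let $X$ be a $\pi$-finite space with no homotopy above degree $d$. There is a unique Laurent polynomial $E_X\in\QQ[t_1^{\pm1},\dots,t_d^{\pm1}]$ such that
\[
    \chi_n(X)=E_X\Big(p^{\binom n1},p^{\binom n2},\dots,p^{\binom nd}\Big)\qquad\text{for all }n\ge0.
\]
At $n=-1$ the right hand side equals $|\Map(B\ZZ[1/p],X)|$, which is $|X|$ if $X$ is a $p$-space.
\end{thmx}

We call $E_X$ the \emph{Euler polynomial} of $X$. The variable $t_k$ is the Euler polynomial of $B^kC_p$. So after multiplication by a suitable product of Eilenberg-MacLane spaces, $X$ has the Morava-Euler characteristics of a fixed rational linear combination of such products. The preliminary multiplication cannot be avoided (Example \ref{CupPower}).

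By additivity and uniqueness, $E_X$ is also defined for finite homotopy colimits of $\pi$-finite spaces. It is additive in pushouts, multiplicative in products, and depends only on the $p$-local suspension spectrum. Its existence imposes strong constraints on the sequence $\chi_n(X)$.

\begin{corx}\label{MainB}
Let $X$ and $Y$ be non-empty $\pi$-finite spaces.
\begin{enumerate}
    \item If $\chi_n(X)=\chi_n(Y)$ for infinitely many $n$, then $E_X=E_Y$. In particular, equality holds at every height, and for $p$-spaces $|X|=|Y|$.
    \item There are a rational number $c>0$ and an exponent $f$ such that $\chi_n(X)=c\,p^{f(n)}(1+O(p^{-n}))$ as $n\to\infty$. In the $p$-adic topology, $\chi_n(X)$ converges to a rational number.
    \item For every prime $\ell\ne p$, the sequence $\chi_n(X)$ extends to a continuous function $\widehat\ZZ\to\ZZ_\ell$, which factors through $\widehat\ZZ\to\ZZ_\ell$ if $\ell\mid p-1$. Its value at each negative integer lies in $\ZZ[1/p]$ and is independent of $\ell$.
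\end{enumerate}
\end{corx}

Part (3) and Theorem \ref{MainA} contain the continuity theorem of \cite{Yan}, which we do not use. We also show that the chromatic cardinalities $|\Map(B\ZZ_p^n,X)|$ studied in \cite{CSY,BCSY} are expolynomial in $n$ (Proposition \ref{AllSpaces}).

\subsubsection{Counting tensors}

The equation $\omega^m=0$ is preserved by all linear maps, invertible or not. It turns out that this is the only feature of it that matters. Let $\cA$ be an additive category whose objects are the sums
\[
    A^n=A_1^{n_1}\oplus\dots\oplus A_s^{n_s},\qquad n\in\NN^s,
\]
of finitely many fixed objects. For example, $\cA$ could be the category of $s$-tuples of finitely generated free modules over a ring.

\begin{thmx}\label{MainC}
Let $P$ be a functor from $\cA$ to finite abelian $p$-groups which is polynomial in the sense of Eilenberg and MacLane. For every subfunctor of sets $X\subseteq P$, the function $n\mapsto|X(A^n)|$ is an expolynomial on all of $\NN^s$.
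\end{thmx}

For instance, the number of $n_1\times\dots\times n_s$ tensors over a finite field with a given rank, slice rank or partition rank is an expolynomial in the $n_i$ (Corollary \ref{Tensors}). It is important that Theorem \ref{MainC} holds for all $n$, and not just for large $n$, since the value at $n=0$ is the one responsible for height $-1$.

The proof rests on the following fact (Proposition \ref{Minimal}). Suppose that $Y\to X$ is a surjection of such functors, that $X$ is irreducible, and that no proper subfunctor of $Y$ surjects onto $X$. Then, away from a proper subfunctor of $X$, every fiber has \emph{exactly} $c\,p^{f(n)}$ elements. Since $c\,p^{f(n)}$ is invertible among expolynomials, we can count $X$ by covering it with a simpler functor. The argument is a Noetherian induction, and we obtain from it no description of the coefficients, nor a bound on the number of terms.

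\subsubsection{Relation to the geometry of polynomial functors}

The method of simplifying a subvariety of a polynomial functor by shifting it and differentiating an equation is due to Draisma \cite{Dra}. It was developed into a structure theory, including a shift theorem, in \cite{BDES,BDS}. The work closest to ours is that of Blatter, Draisma and Rupniewski \cite{BDR}, who proved Noetherianity, an embedding theorem and a weak shift theorem for subfunctors of sets over a finite field. Over $\FF_p$, such functors also appear as the finite presheaves of Powell \cite{Pow}.

Lemma \ref{Key} and Propositions \ref{Noeth} and \ref{Shift} below are modelled on these results, and the idea of using multilinear equations is taken from \cite{BDR}. We give complete proofs, because the topological application requires functors on lattices and a relative form of the shift theorem. The exact counting results, Lemma \ref{Unshift}, Proposition \ref{Minimal} and Theorem \ref{MainC}, are to our knowledge new even over a field.

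\subsubsection{Outline}

In Section \ref{SecSets} we prove Theorem \ref{MainC}. This section involves no topology. In Section \ref{SecMorava} we encode maps from tori into a $\pi$-finite $p$-space by polynomial cochains of bounded degree, and deduce Theorem \ref{MainA} and Corollary \ref{MainB}. Theorem \ref{Lurie} is the only input from chromatic homotopy theory. Section \ref{SecExamples} contains examples.

\section{Polynomial Sets}\label{SecSets}

All functors in this section are defined on $\cA$, and $A=A_1\oplus\dots\oplus A_s$. A \emph{subfunctor} is always a subfunctor of sets, while a \emph{subgroup} is a subfunctor of groups. A \emph{point} of $X$ is an element $x\in X(V)$ for some $V$, and its \emph{images} are the points $gx$ for morphisms $g$ out of $V$.

\subsubsection{Cross effects and shifts}

We recall some standard facts from \cite{EM}. For a functor $P$ to abelian groups, the cross effect $\cross_kP(V_1,\dots,V_k)\subseteq P(V_1\oplus\dots\oplus V_k)$ is the common kernel of the $k$ idempotents that kill one summand. It is exact in $P$, and
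\begin{equation}\label{Cross}
    P(V_1\oplus\dots\oplus V_k)=\bigoplus_{I\subseteq\{1,\dots,k\}}\cross_{|I|}P\big((V_i)_{i\in I}\big).
\end{equation}
The functor $P$ has \emph{degree} $\le d$ if $\cross_{d+1}P=0$. In this case $\cross_dP$ is additive in each variable, and
\[
    P(U\oplus V)=P(V)\oplus\Delta_UP(V)
\]
with $\Delta_UP$ of degree $\le d-1$ (and zero if $d=0$).

\begin{defn}
A \emph{polynomial group} is a functor of finite degree with values in finite abelian $p$-groups. A \emph{polynomial set} is a functor isomorphic to a subfunctor of a polynomial group.
\end{defn}

By \eqref{Cross}, a polynomial group satisfies $|P(A^n)|=p^{f(n)}$ for an exponent $f$. A function between abelian groups is said to have degree $\le D$ if all of its $(D+1)$-fold finite differences vanish.

\begin{lem}\label{Degree}
Let $P$ be a polynomial group and $h\colon P(U)\to\FF_p$ any function. There is a $D$ such that, for all $V$ and $x\in P(V)$, the function $g\mapsto h(gx)$ on $\Hom(V,U)$ has degree $\le D$.
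\end{lem}
\begin{proof}
Let $P$ have degree $\le d$, with $d\ge1$. Given $g_0,\dots,g_k\colon V\to U$, we apply \eqref{Cross} to $(g_0,\dots,g_k)x$. This gives elements $x_J\in P(U)$, vanishing for $|J|>d$, such that
\[
    \Big(g_0+\sum_{i\in I}g_i\Big)x=\sum_{J\subseteq I}x_J\qquad\text{for all }I\subseteq\{1,\dots,k\}.
\]
In the group algebra $\FF_p[P(U)]$, write $[x_J]=1+\epsilon_J$. Then
\[
    \sum_I(-1)^{k-|I|}\prod_{J\subseteq I}(1+\epsilon_J)=\sum_{\mathcal J}\prod_{J\in\mathcal J}\epsilon_J,
\]
where $\mathcal J$ runs over the families of subsets with union $\{1,\dots,k\}$. A non-zero product on the right has at least $k/d$ factors. The augmentation ideal is nilpotent, so the sum vanishes once $k$ exceeds a bound depending only on $d$ and $P(U)$. Now apply the linear extension of $h$.
\end{proof}

For $x\in X(U\oplus V)$ we write $x|_U$ and $x|_V$ for its images under the projections, and say that $x$ \emph{extends} them. For $x\in X(U)$ we write $x\oplus0\in X(U\oplus V)$ for its image under the inclusion. We suppress reorderings of summands.

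\begin{defn}
The \emph{shift} of $X$ by $U$ is $\Sh_UX=X(U\oplus-)$. It is the disjoint union, over $x\in X(U)$, of the subfunctors
\[
    X_x(V)=\{x'\in X(U\oplus V)\ :\ x'|_U=x\}.
\]
We let $\rho\colon X_x\to X$ be the map $x'\mapsto x'|_V$. A map $\alpha\colon Y\to X$ induces maps $\alpha_y\colon Y_y\to X_{\alpha(y)}$.
\end{defn}

Note that $X_x(0)=\{x\}$ and $(X_x)_{x'}=X_{x'}$. Let $Z(x)\subsetneq X$ be the subfunctor of points that do not have $x$ as an image. If $gx'=x$ for some $x'\in X(V)$, then $(g,1)x'\in X_x(V)$ is a preimage of $x'$ under $\rho$. Hence
\begin{equation}\label{Cover}
    X=Z(x)\cup\rho(X_x).
\end{equation}
A non-empty functor is \emph{irreducible} if it is not the union of two proper subfunctors.

\begin{lem}\label{Irred}
A non-empty functor $X$ is irreducible if and only if every $\rho\colon X_x\to X$ is surjective, that is, if and only if any two points have a common extension.
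\end{lem}
\begin{proof}
One direction follows from \eqref{Cover}. Conversely, if $x_1\notin X_1$ and $x_2\notin X_2$ for subfunctors $X_1$ and $X_2$, then a common extension lies in neither.
\end{proof}

\subsubsection{Lowering the complexity}

Our inductions are on the size of the fibers of a map, measured as follows.

\begin{defn}
A map of polynomial sets $\alpha\colon Y\to X$ is \emph{bounded by $T$} if there are polynomial groups $T\subseteq P$ and an embedding $Y\subseteq P$ such that, for $y,y'\in Y(V)$,
\[
    \alpha(y)=\alpha(y')\iff y-y'\in T(V).
\]
The \emph{complexity} of $T$ is the pair $(d,|\cross_dT(A,\dots,A)|)$, where $d\ge0$ is the degree of $T$. Complexities are well-ordered lexicographically.
\end{defn}

Every map is bounded by some group, as one sees by embedding $Y$ as the graph of $\alpha$. We shall use the following observations about a map $\alpha$ bounded by $T$.
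\begin{enumerate}
    \item[(B1)] The restriction of $\Sh_U\alpha$ to any subfunctor is bounded by $\Sh_UT=T\oplus\Delta_UT$, which has the same complexity as $T$.
    \item[(B2)] For a subgroup $S\subseteq T$, let $\overline Y$ be the image of $Y$ in $P/S$. Then $\alpha$ factors as $Y\to\overline Y\to X$, and the two maps are bounded by $S$ and $T/S$.
    \item[(B3)] If $T$ has degree $0$, then $\alpha$ is injective on $Y_y$ for each $y\in Y(0)$.
\end{enumerate}

A polynomial group $S$ of degree $d\ge1$ is \emph{pure} if each $S(V)$ is generated by the images of elements of the groups $\cross_dS(V_1,\dots,V_d)$. In particular, $S(0)=0$. In any $T$ of degree $d\ge1$, the images of $\cross_dT$ generate a pure subgroup $S$, its \emph{top part}. It has the same complexity as $T$, and $T/S$ has degree $<d$.

Every proper subgroup $S'$ of a pure $S$ has lower complexity. Indeed, if $\cross_dS'$ and $\cross_dS$ agree at $(A,\dots,A)$, then they agree everywhere by additivity, and so $S'=S$.

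The role of equations will be played by the following objects.

\begin{defn}
A \emph{form} $\phi$ of \emph{weight} $k\ge0$ on a functor $W$ consists of an object $U$ and, for each $w\in W(V)$, a function $\phi(w)\colon\Hom(V,U)^k\to\FF_p$ which is additive in each variable, such that
\[
    \phi(hw)(g_1,\dots,g_k)=\phi(w)(g_1h,\dots,g_kh).
\]
\end{defn}

The points with $\phi(w)=0$ form a subfunctor. Forms of small weight are affine along pure subgroups:

\begin{lem}\label{Linear}
Let $S\subseteq P$ be pure of degree $d$, and let $W\subseteq P$ be a subfunctor such that $W+S=W$ and $W(0)$ is a point. Let $\theta$ be a form of weight $e\le d$ on $W$. Then, for $\sigma\in S(V)$, the function
\[
    \lambda(\sigma)=\theta(w+\sigma)-\theta(w)
\]
does not depend on $w\in W(V)$. Consequently, $\lambda$ is additive and natural in $\sigma$.
\end{lem}
\begin{proof}
The elements $\sigma$ with this property are closed under addition, so we may assume that $\sigma=h\tau$ with $\tau\in\cross_dS(V_1,\dots,V_d)$. Regard $w$ and $\tau$ as elements of $P(V\oplus V_1\oplus\dots\oplus V_d)$. By naturality along $(1,h)$, it suffices to show that $\theta(w+\tau)-\theta(w)$ does not depend on $w$. By additivity, we may test this on arguments $g_1,\dots,g_e$ each of which factors through the projection to one of the $d+1$ summands.

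Since $e\le d$, some summand is not used. By naturality, we may then apply to $w$ and $\tau$ the idempotent killing this summand, without changing the value. If the summand is one of the $V_i$, the idempotent kills $\tau$ and the value is zero. If it is $V$, the idempotent sends $w$ to the image of the unique point of $W(0)$, and the value is again independent of $w$.
\end{proof}

\begin{defn}
Let $S\subseteq P$ be pure and let $Y\subseteq P$ be a subfunctor. A point $y\in Y(U)$ is \emph{thin} if there is a proper subgroup $S'\subsetneq S$ with the following property: whenever the difference of two points of $Y_y(V)$ lies in $S(V)\subseteq P(U\oplus V)$, it lies in $S'(V)$.
\end{defn}

\begin{lem}\label{Factor}
Let $\alpha\colon Y\to X$ be bounded by a pure $S\subseteq P$, and let $y\in Y(U)$ be thin. Then $Y_y\to\Sh_UX$ is a composite of two maps, each bounded by a group of lower complexity than $S$.
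\end{lem}
\begin{proof}
Apply (B2) to $S\subseteq\Sh_US$. The first map is bounded by $S$, and hence by $S'$. The second is bounded by $\Sh_US/S\cong\Delta_US$.
\end{proof}

The next lemma produces thin points whenever $Y$ is not stable under $S$.

\begin{lem}\label{Key}
Let $S\subseteq P$ be pure, and let $Y\subseteq P$ be a subfunctor different from $W=Y+S$.
\begin{enumerate}
    \item Some non-zero form on $W$ vanishes on $Y$. Let $\delta(Y)$ be the least weight of such a form.
    \item There are an object $U'$ and a non-zero form $\psi$ on $W$ of weight $<\delta(Y)$, such that every point $y$ of $Y$ with $\psi(y)\ne0$ has a thin image in $Y(U')$.
\end{enumerate}
In particular, $Y$ has a thin point.
\end{lem}
\begin{proof}
For (1), choose $U$ with $Y(U)\neq W(U)$, and let $h$ be the indicator function of $W(U)\smallsetminus Y(U)$. As $w$ runs over the points of $W$, the functions $g\mapsto h(gw)$ are not all zero, and by Lemma \ref{Degree} their degrees attain a maximum $k$. Their $k$-fold differences
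\[
    (g_1,\dots,g_k)\longmapsto\sum_{I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}\,h\Big(\big(\textstyle\sum_{i\in I}g_i\big)w\Big)
\]
are therefore additive in each variable and not all zero. They vanish when $w$ lies in $Y$.

For (2), let $\phi$ be a form as in (1), of weight $k=\delta(Y)$ and with object $U$. Define $\Phi\colon W(U^k)\to\FF_p$ by $\Phi(w)=\phi(w)(\pr_1,\dots,\pr_k)$, so that
\[
    \phi(w)(g_1,\dots,g_k)=\Phi\big((g_1,\dots,g_k)w\big).
\]
The function $\Phi$ is non-zero and vanishes on $Y(U^k)$, so it is not invariant under $S(U^k)$. By \eqref{Cross}, this group is generated by the subgroups $S(U^I)$ with $1\le|I|\le d$, where $d$ is the degree of $S$. After permuting the arguments, we can thus write $U^k=U'\oplus U^e$ with $U'=U^{k-e}$ and $1\le e\le d$, and find $\sigma_0\in S(U^e)$ under which $\Phi$ is not invariant.

For $w\in W(U')$, define a form $\theta_w$ of weight $e$ on $W_w\subseteq\Sh_{U'}P$ by
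\[
    \theta_w(z)(g)=\Phi\big((1_{U'}\oplus g)z\big),\qquad g=(g_1,\dots,g_e)\colon V\to U^e.
\]
The functor $W_w$ is stable under $S\subseteq\Sh_{U'}P$, because $S(0)=0$. Lemma \ref{Linear} therefore gives an additive natural map $\lambda_w$ on $S$. Put
\[
    \Psi(w)=\lambda_w(\sigma_0)(1_{U^e})=\Phi(z+\sigma_0)-\Phi(z),
\]
where $z\in W(U^k)$ is any extension of $w$. By the choice of $\sigma_0$, the function $\Psi$ is non-zero.

For $w\in W(V)$ and $g=(g_1,\dots,g_{k-e})\colon V\to U'$, set $\psi(w)(g)=\Psi(gw)$. Regarding $w$ and $\sigma_0$ as elements of $P(V\oplus U^e)$, we have
\[
    \psi(w)(g)=\Phi\big((g\oplus1)(w+\sigma_0)\big)-\Phi\big((g\oplus1)w\big).
\]
Both terms are values of $\phi$, and are additive in each $g_j$. So $\psi$ is a non-zero form of weight $k-e$.

It remains to see that a point $y\in Y(U')$ with $\Psi(y)\ne0$ is thin. For such a point, $S'=\ker\lambda_y$ is a proper subgroup of $S$. If $z$ and $z+\sigma$ lie in $Y_y(V)$ with $\sigma\in S(V)$, then $\theta_y$ vanishes on both, so $\sigma\in S'(V)$. This proves (2). Finally, $\psi$ cannot vanish on $Y$, by the minimality of $\delta(Y)$, so a thin point exists.
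\end{proof}

\subsubsection{Noetherianity}

We shall use the same induction twice, so we state it separately. Let $\PP$ be a property of polynomial sets, invariant under isomorphism. We say that $X$ is \emph{stably $\PP$} if every subfunctor of every $\Sh_UX$ has $\PP$.

\begin{lem}\label{Devissage}
Assume that $\PP$ holds for $\varnothing$ and $\pt$, and is preserved by finite disjoint unions. Assume also that it holds for every subfunctor $Y\subseteq P$ for which there is a pure $S\subseteq P$ such that
\begin{enumerate}
    \item[(a)] the image $\overline Y$ of $Y$ in $P/S$ is stably $\PP$, and
    \item[(b)] $Y'_y$ is stably $\PP$ for every subfunctor $Y'\subseteq Y$ and every thin point $y$ of $Y'$.
\end{enumerate}
Then every polynomial set has $\PP$.
\end{lem}
\begin{proof}
We show, by induction on the complexity of $T$, that if $Y\to X$ is bounded by $T$ and $X$ is stably $\PP$, then so is $Y$. The lemma is the case $X=\pt$. By (B1), it is enough to prove that $Y$ has $\PP$. In degree $0$ this follows from (B3). Otherwise, let $S$ be the top part of $T$. Condition (a) holds by (B2) and the inductive hypothesis for $T/S$. Condition (b) follows from Lemma \ref{Factor} for $Y'\to\overline Y$ and two applications of the inductive hypothesis.
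\end{proof}

A functor is \emph{Noetherian} if its subfunctors satisfy the descending chain condition. This property passes to subfunctors, images and finite unions.

\begin{prop}\label{Noeth}
Every polynomial set is Noetherian.
\end{prop}
\begin{proof}
Let $Y$ satisfy (a) and (b) for this property, and suppose that it is not Noetherian. By (a), among the functors $Y'+S$ with $Y'\subseteq Y$ not Noetherian there is a minimal one, $W$. A non-Noetherian functor has a proper non-Noetherian subfunctor. Hence there is a non-Noetherian $Y'\subseteq Y$ with $Y'\ne Y'+S=W$, and we choose one for which $\delta(Y')$ is least.

Apply Lemma \ref{Key} to $Y'$, and let $Y''\subseteq Y'$ be the zero locus of $\psi$. Either $Y''+S\subsetneq W$, or $Y''+S=W$ and $\delta(Y'')<\delta(Y')$. In both cases $Y''$ is Noetherian. By \eqref{Cover}, $Y'$ is the union of $Y''$ and the finitely many functors $\rho(Y'_y)$ with $y\in Y'(U')$ thin. These are Noetherian by (b), which is a contradiction.
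\end{proof}

\subsubsection{Affine bundles}

We now introduce a class of maps whose fibers are easy to count. Let $T$ be a polynomial group with $T(0)=0$. A \emph{$T$-torsor} is a surjection $Y\to X$ of functors to finite sets, whose fibers are the orbits of a natural free action of $T$ on $Y$.

\begin{defn}
An \emph{affine bundle} of degree $\le d$ is a finite composite of torsors under such groups $T$ of degree $\le d$. All of its fibers over $X(A^n)$ have $p^{f(n)}$ elements for an exponent $f$ with $f(0)=0$, which we call \emph{its exponent}.
\end{defn}

Affine bundles are stable under base change. For any map $\alpha\colon Y\to X$ and any point $y$ of $Y$, we consider in addition to $\alpha_y$ the map
\[
    \partial_y\alpha=(\rho,\alpha_y)\colon Y_y\longrightarrow Y\times_XX_{\alpha(y)}.
\]

\begin{lem}\label{Bundles}
Let $\beta\colon Y\to X$ be an affine bundle of degree $\le d$, with $d\ge1$ and exponent $f$, and let $y\in Y(A^b)$.
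\begin{enumerate}
    \item $\beta_y$ is an affine bundle with exponent $f(b+n)-f(b)$.
    \item $\partial_y\beta$ is an affine bundle of degree $\le d-1$ with exponent $f(b+n)-f(b)-f(n)$.
\end{enumerate}
In particular, an affine bundle over $\pt$ is irreducible.
\end{lem}
\begin{proof}
Write $B=A^b$, and suppose first that $\beta$ is a $T$-torsor. The lifts of a point of $X(B\oplus V)$ form a torsor under
\[
    T(B\oplus V)=T(B)\oplus T(V)\oplus\cross_2T(B,V),
\]
and restriction to $B$ and to $V$ is equivariant along the first two projections. Hence $\beta_y$ is a torsor under $T\oplus\cross_2T(B,-)$, and $\partial_y\beta$ is a torsor under $\cross_2T(B,-)\subseteq\Delta_BT$.

For a composite $\beta=\beta''\beta'$ and $y'=\beta'(y)$, we have $\beta_y=\beta''_{y'}\beta'_y$, while $\partial_y\beta$ is $\partial_y\beta'$ followed by a base change of $\partial_{y'}\beta''$. This proves (1) and (2). When $X=\pt$ we have $\partial_y\beta=\rho$, so the last claim follows from Lemma \ref{Irred}.
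\end{proof}

We say that a point $y$ is \emph{regular} for $\alpha\colon Y\to X$ if $\alpha_y$ is an affine bundle onto its image. Regularity is preserved by isomorphisms of $\cA$ and, by Lemma \ref{Bundles}(1), by passing to extensions of $y$.

\begin{prop}\label{Shift}
Every map of polynomial sets $\alpha\colon Y\to X$ with $Y\neq\varnothing$ has a regular point.
\end{prop}
\begin{proof}
Let $\alpha$ be bounded by $T$. We use induction on the complexity of $T$. In degree $0$ the claim follows from (B3), so assume that the degree is positive.

We first show that if $\beta\colon Y_1\to Y_2$ has a regular point $y\in Y_1(U)$, and $\gamma\colon Y_2\to Y_3$ is bounded by a group of lower complexity than $T$, then $\gamma\beta$ has a regular point. Let $I\subseteq\Sh_UY_2$ be the image of $\beta_y$. By (B1) and induction, the map $I\to\Sh_UY_3$ has a regular point $z$. Lift $z$ to a point $y'$ of $(Y_1)_y$. By Lemma \ref{Bundles}(1), the map $(Y_1)_{y'}\to I_z$ is an affine bundle, so $y'$ is regular for $\gamma\beta$.

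By this and (B2), we may replace $T$ by its top part $S$. If $Y+S=Y$, then $\alpha$ is an $S$-torsor onto its image and every point is regular. Otherwise, Lemma \ref{Key} gives a thin point $y\in Y(U)$. By Lemma \ref{Factor}, induction and the previous paragraph, $Y_y\to\Sh_UX$ has a regular point $y'$. Since $(Y_y)_{y'}=Y_{y'}$, it is regular for $\alpha$.
\end{proof}

This controls $\alpha$ only on objects large enough to carry a regular point. The following lemma allows us to reach the small objects as well.

\begin{lem}\label{Unshift}
Let $\alpha\colon Y\to X$ be a map of functors to finite sets such that $Y(0)$ and $X(0)$ are points. Let $U=A^u$, and let $o\in Y(U)$ be the image of the point of $Y(0)$. If $\alpha_o$ is an affine bundle with exponent $f$, then for every $n\in\NN^s$ all fibers of $\alpha$ over $X(A^n)$ have $p^{f(n-u)-f(-u)}$ elements.
\end{lem}
\begin{proof}
We use induction on a bound $d$ for the degree of $\beta=\alpha_o$. If $d=0$, then $\beta$ is an isomorphism and $f=0$. The maps $V\to U\oplus V\to V$ exhibit $\alpha$ as a retract of $\beta$, so $\alpha$ is an isomorphism too.

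Let $d\ge1$, and fix $B=A^b$ and $x\in X(B)$. For each $y\in\alpha^{-1}(x)$, the source and target of $\partial_y\alpha$ have a single point at $0$. Regarding $y\oplus0\in Y(B\oplus U)$ as a point both of $Y_y(U)$ and of $Y_o(B)$, the definitions give
\[
    (\partial_y\alpha)_{y\oplus0}=\partial_{y\oplus0}\beta .
\]
By Lemma \ref{Bundles}(2), this is an affine bundle of degree $\le d-1$ with exponent $f_b(n)=f(b+n)-f(b)-f(n)$. By induction, the fibers of $\partial_y\alpha$ at the object $U$ have $p^{f_b(0)-f_b(-u)}=p^{-f_b(-u)}$ elements.

Now consider the set
\[
    \{w\in Y(B\oplus U)\ :\ w|_U=o,\ \ \alpha(w)=x\oplus0\}.
\]
It is a fiber of $\beta$ at $B$, so it has $p^{f(b)}$ elements. We partition it according to $y=w|_B\in\alpha^{-1}(x)$. The part indexed by $y$ is the fiber of $\partial_y\alpha$ over $(o,x\oplus0)$. Therefore
\[
    |\alpha^{-1}(x)|=p^{f(b)+f_b(-u)}=p^{f(b-u)-f(-u)}.\qedhere
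\]
\end{proof}

\subsubsection{Counting points}

A surjection $\pi\colon Y\to X$ is \emph{minimal} if no proper subfunctor of $Y$ surjects onto $X$. By Proposition \ref{Noeth}, every surjection of polynomial sets restricts to a minimal one.

\begin{prop}\label{Minimal}
Let $\pi\colon Y\to X$ be a minimal surjection of polynomial sets with $X$ irreducible. There are a proper subfunctor $Z\subsetneq X$, a rational number $c>0$ and an exponent $f$, such that
\[
    |\pi^{-1}(x)|=c\,p^{f(n)}\qquad\text{for all }n\in\NN^s\text{ and }x\in X(A^n)\smallsetminus Z(A^n).
\]
\end{prop}
\begin{proof}
\emph{Step 1: there is a point $y_1$ for which $\pi_{y_1}$ is an affine bundle onto all of $X_{\pi(y_1)}$.}

By Proposition \ref{Shift}, choose a regular point $y_0\in Y(U)$ for $\pi$, and a regular point $x_0$ for $X\to\pt$. By minimality, there is a point $x'\in X(V)$ outside $\pi(Z(y_0))$. Replacing it by a common extension with $x_0$ (Lemma \ref{Irred}), we may assume that $x'$ extends $x_0$. Let $h$ be the indicator function of $y_0$, let $m$ exceed the bound of Lemma \ref{Degree} for $h$, and put
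\[
    x=x'\oplus0\in X(V\oplus U^m).
\]

We claim that every $y\in\pi^{-1}(x)$ is regular. Since $y|_V$ lies over $x'$, there is a $g\colon V\to U$ with $g(y|_V)=y_0$. For $I\subseteq\{1,\dots,m\}$, let
\[
    g_I=g\,\pr_V+\sum_{i\in I}\pr_i\ \colon\ V\oplus U^m\longrightarrow U.
\]
We argue as in the Chevalley-Warning theorem. We have $\sum_I(-1)^{|I|}h(g_Iy)=0$ in $\FF_p$, and the term $I=\varnothing$ equals $1$. So $g_Iy=y_0$ for some non-empty $I$. For $i\in I$, the isomorphism
\[
    \big(g_I,\ \pr_V,\ (\pr_j)_{j\ne i}\big)\colon V\oplus U^m\longrightarrow U\oplus V\oplus U^{m-1}
\]
carries $y$ to an extension of $y_0$, which proves the claim.

As $x$ extends $x_0$, the functor $X_x$ is an affine bundle over $\pt$, and hence irreducible. It is the union of the images of the finitely many maps $\pi_y$ with $y\in\pi^{-1}(x)$. One of them is therefore surjective, and we take the corresponding point as $y_1$.

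\emph{Step 2: there is an exponent $f$ such that, for $y\in Y(A^n)$ outside $Z(y_1)$, all fibers of $\pi_y$ at $A^k$ have $p^{f(n+k)-f(n)}$ elements.}

Say $y_1\in Y(A^u)$, and let $f_1$ be the exponent of $\pi_{y_1}$. Choose $g$ with $gy=y_1$. A shear automorphism of $A^n\oplus A^u$ carries $y\oplus0$ to $(1,g)y$, which extends $y_1$. By Lemma \ref{Bundles}(1), $\pi_{y\oplus0}$ is an affine bundle with exponent $k\mapsto f_1(n+k)-f_1(n)$. Lemma \ref{Unshift}, applied to $\pi_y$, gives the claim with $f(n)=f_1(n-u)$.

\emph{Step 3: conclusion.}

Let $Z=\pi(Z(y_1))$, which is proper by minimality. Let $x\in X(A^n)$ and $x'\in X(A^k)$ be any two points outside $Z$, and let $x''\in X(A^n\oplus A^k)$ be a common extension. Step 2 applies to every point over $x$ or $x'$. Sorting the points over $x''$ by their restriction to either summand, we get
\[
    |\pi^{-1}(x)|\,p^{f(n+k)-f(n)}=|\pi^{-1}(x'')|=|\pi^{-1}(x')|\,p^{f(n+k)-f(k)}.
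\]
Thus $c=|\pi^{-1}(x)|\,p^{-f(n)}$ depends on neither $n$ nor $x$. It is positive because $\pi$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainC}]
Write $\#X$ for the function $n\mapsto|X(A^n)|$. We apply Lemma \ref{Devissage} to the property that $\#X$ is an expolynomial. Let $Y$ satisfy (a) and (b). These conditions pass to subfunctors, so by Proposition \ref{Noeth} we may assume that the property holds for all proper subfunctors of $Y$. If $Y=Y_1\cup Y_2$ with $Y_1$ and $Y_2$ proper, we conclude by inclusion-exclusion. If $Y+S=Y$, then $\#Y=\#S\cdot\#\overline Y$ and we conclude by (a).

In the remaining case, $Y$ is irreducible and, by Lemma \ref{Key}, has a thin point $y$. The map $\rho\colon Y_y\to Y$ is surjective by Lemma \ref{Irred}, so it restricts to a minimal surjection $\pi\colon Y'\to Y$. With $Z$, $c$ and $f$ as in Proposition \ref{Minimal}, we have
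\[
    \#Y=\#Z+c^{-1}p^{-f}\big(\#Y'-\#\pi^{-1}(Z)\big).
\]
Here $\#Z$ is an expolynomial because $Z$ is a proper subfunctor of $Y$. The other two counts are expolynomials by (b), since $Y'$ and $\pi^{-1}(Z)$ are subfunctors of $Y_y$.
\end{proof}

\section{Morava-Euler Characteristics}\label{SecMorava}

From now on $X$ denotes a space. We write $L^nX=\Map(B\ZZ^n,X)$ and $L_p^nX=\Map(B\ZZ_p^n,X)$, where $\ZZ_p$ is regarded as a discrete group. Homotopy cardinality is multiplicative in fiber sequences with connected base. Applied to $\Omega Y\to LY\to Y$ on each component, this gives the well-known identity
\begin{equation}\label{Loop}
    |LY|=|\pi_0Y|
\end{equation}
for $\pi$-finite $Y$. As in \cite{Yan}, we use it to trade the count of homotopy classes for a homotopy cardinality. We then compute the latter by Theorem \ref{MainC}, taking $\cA$ to be the opposite of the category of lattices $\Lambda=\ZZ^n$.

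\subsubsection{Polynomial cochains}

Let $C^k(\Lambda)$ be the group of normalized cochains $\Lambda^k\to\FF_p$ on the nerve $B\Lambda$, and let $C^k_D(\Lambda)$ be the subgroup of those that have degree $\le D$ as functions on $\Lambda^k$. The face maps are linear, so $C^*_D(\Lambda)$ is a subcomplex. The use of such cochains is classical; see for example \cite{Eke}.

\begin{lem}\label{Cochains}
Each $C^k_D$ is a polynomial group, and $H^k(C^*_D(\Lambda))\to H^k(B\Lambda;\FF_p)$ is an isomorphism for $k\le D$.
\end{lem}
\begin{proof}
The functions $\ZZ^N\to\FF_p$ of degree $\le D$ have as a basis the products $\prod_i\binom{x_i}{a_i}$ of weight $\sum_ia_i\le D$. There are finitely many of these, and each involves at most $D$ of the variables. This proves the first claim.

By the Vandermonde identity $\binom{x+y}a=\sum_{i+j=a}\binom xi\binom yj$, the union of the complexes $C_D^*(\ZZ^n)$ is the reduced cobar complex of the graded dual of the polynomial algebra $R=\FF_p[z_1,\dots,z_n]$. It is graded by weight, and $C^*_D$ is the sum of the parts of weight $\le D$. Its cohomology $\mathrm{Ext}^*_R(\FF_p,\FF_p)$ is the exterior algebra on the coordinate functions $x_1,\dots,x_n$, which have degree $1$ and weight $1$. In particular, $H^k$ is concentrated in weight $k$. The inclusion into $C^*(\ZZ^n)$ is multiplicative, and $H^*(B\ZZ^n;\FF_p)$ is exterior on the same classes. So the inclusion is a quasi-isomorphism, and the second claim follows.
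\end{proof}

\begin{prop}\label{PSpaces}
For every connected $\pi$-finite $p$-space $X$, there are a polynomial set $F$ and an exponent $g$ such that
\[
    |L^nX|=p^{g(n)}\,|F(\ZZ^n)|\qquad\text{for all }n\ge0.
\]
Consequently, $n\mapsto|L^nX|$ is an expolynomial.
\end{prop}
\begin{proof}
Let $N_k$ and $K_k$ be the simplicial $\FF_p$-vector spaces representing normalized $k$-cochains and $k$-cocycles. They are finite in each simplicial degree, and the coboundary $N_k\to K_{k+1}$ is a principal $K_k$-bundle modelling the path fibration of $B^{k+1}C_p$. As $X$ is nilpotent, it is equivalent to the top of a tower of Kan complexes
\[
    X_m\to\dots\to X_0=\pt,\qquad X_j=X_{j-1}\times_{K_{d_j+1}}N_{d_j},
\]
defined by cocycles $\kappa_j\colon X_{j-1}\to K_{d_j+1}$. A simplicial map $B\Lambda\to X_j$ is then a tuple of cochains $c_i\in C^{d_i}(\Lambda)$, for $i\le j$, such that
\begin{equation}\label{Tower}
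    \delta c_i=\kappa_i(c_1,\dots,c_{i-1}).
\end{equation}

The value of the right hand side on a simplex is a fixed function of the values of $c_1,\dots,c_{i-1}$ on its faces. Every function on a subset of $\FF_p^N$ is given by a polynomial, and degrees of functions are subadditive under products. Hence we can choose $D_1,\dots,D_m$ successively, independently of $\Lambda$, such that $D_i>d_i$ and the right hand side of \eqref{Tower} has degree $\le D_i$ whenever $\deg c_h\le D_h$ for all $h<i$. Let
\[
    F_j(\Lambda)\subseteq\prod_{i\le j}C^{d_i}_{D_i}(\Lambda)
\]
be the set of solutions of \eqref{Tower}. Then $F_j$ is a polynomial set, and $F_j(\Lambda)$ is a set of vertices of the Kan complex $M_j=\Map(B\Lambda,X_j)$. We show by induction on $j$ that there is an exponent $g_j$ such that, for $\Lambda=\ZZ^n$ and every component $\gamma\subseteq M_j$,
\begin{equation}\label{Measure}
    |\gamma|=p^{g_j(n)}\,|F_j(\Lambda)\cap\gamma|.
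\end{equation}
The proposition follows by taking $j=m$ and summing over $\gamma$.

The case $j=0$ is trivial. For $j\ge1$, write $k=d_j$. The map $M_j\to M_{j-1}$ is a principal bundle over a union of components, with group $G=\Map(B\Lambda,K_k)$. Since $\pi_iG=H^{k-i}(B\Lambda;\FF_p)$, we have $|G|=p^{a(n)}$ with $a(n)=\sum_{i=0}^k(-1)^i\binom n{k-i}$. Let $\gamma'$ be the image of $\gamma$. The preimage of $\gamma'$ has cardinality $|G||\gamma'|$, and $\pi_0G$ permutes its components transitively. If there are $r$ of them, then
\[
    |\gamma|=|G|\,|\gamma'|/r.
\]

Let $Z\subseteq C^k_{D_j}$ be the polynomial group of cocycles, with $|Z(\ZZ^n)|=p^{b(n)}$. For $c\in F_{j-1}(\Lambda)\cap\gamma'$, the cocycle $\kappa_j(c)$ is a coboundary and has degree $\le D_j$. By Lemma \ref{Cochains}, it is the coboundary of a cochain of degree $\le D_j$. So the lifts of $c$ to $F_j(\Lambda)$ form a torsor under $Z(\Lambda)$. By the same lemma, $Z(\Lambda)$ surjects onto $\pi_0G$, so these lifts are equally distributed among the $r$ components. Hence
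\[
    |F_j(\Lambda)\cap\gamma|=|Z(\Lambda)|\,|F_{j-1}(\Lambda)\cap\gamma'|/r,
\]
and \eqref{Measure} holds with $g_j=g_{j-1}+a-b$.
\end{proof}

\subsubsection{Other primes}

To treat all $\pi$-finite spaces we need three standard facts. Recall that a torsion free abelian group $\Gamma$ has $H_*(\Gamma;\FF_\ell)=\bigwedge^*(\Gamma/\ell)$ for every prime $\ell$. Write $L_{p'}X=\Map(B\ZZ[1/p],X)$.

\begin{lem}\label{Primes}
Let $X$ be a $\pi$-finite space.
\begin{enumerate}
    \item If $X$ is a $p$-space, then $L_p^nX\simeq L^nX$ and $L_{p'}X\simeq X$.
    \item A finite $\ZZ_p^n$-module $M$ satisfies $|H^i(\ZZ_p^n;M)|\le|M|^{\binom ni}$. If $|M|$ is prime to $p$, this group vanishes for $i>0$.
    \item $L_pL_{p'}X\simeq LX$. In particular, its retract $L_{p'}X$ is $\pi$-finite.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $B\ZZ^n\to B\ZZ_p^n$ and $B\ZZ[1/p]\to\pt$ are mod $p$ homology equivalences.

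For (2), note that $\ZZ_p^n$ acts on $M$ through a finite $p$-group. So the $p$-part of $M$ is filtered by trivial modules $\FF_p$, for which the bound is an equality. The remaining part has no higher cohomology over a subgroup $p^k\ZZ_p^n$ acting trivially, and hence none over $\ZZ_p^n$, by transfer.

For (3), let $\Gamma=\ZZ_p\times\ZZ[1/p]$. The diagonal $\ZZ\to\Gamma$ is an isomorphism modulo every prime, so $Q=\Gamma/\ZZ$ is a rational vector space. Thus $Q$ has no non-trivial finite quotient and is acyclic with finite coefficients, which gives $\Map(BQ,Y)\simeq Y$ for all $\pi$-finite $Y$. Now $\Map(B\Gamma,X)\simeq(LX)^{hQ}$. The case $Y=B\mathrm{Aut}(LX)$ shows that the action of $Q$ is trivial, and the case $Y=LX$ finishes the proof.
\end{proof}

\begin{prop}\label{AllSpaces}
For every $\pi$-finite space $X$, the function $n\mapsto|L_p^nX|$ is an expolynomial on $\NN$.
\end{prop}
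\begin{proof}
We may assume that $X$ is connected, with fundamental group $G$. Its universal cover splits $G$-equivariantly as the product $X'\times X''$ of its localizations at $p$ and away from $p$. Mapping $B\ZZ_p^n$ into the fibration $X\to BG$, we get
\[
    |L_p^nX|=\frac1{|G|}\sum_{\varphi\colon\ZZ_p^n\to G}|(X')^{h\varphi}|\cdot|(X'')^{h\varphi}|,
\]
where the superscript denotes homotopy fixed points for the action through $\varphi$. The image $H$ of $\varphi$ is a $p$-group. By Lemma \ref{Primes}(2) and obstruction theory, $(X'')^{h\varphi}$ is connected with homotopy groups $(\pi_iX'')^H$, so its cardinality depends only on $H$. It therefore suffices to show that, for each $p$-subgroup $H\le G$,
\[
    e_H(n)=\sum_{\mathrm{im}\,\varphi=H}|(X')^{h\varphi}|
\]
is an expolynomial. The first formula, applied to the connected $p$-space $X'/\!\!/H$, gives
\[
    \sum_{H'\le H}e_{H'}(n)=|H|\cdot|L^n(X'/\!\!/H)|.
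\]
We conclude by Proposition \ref{PSpaces} and induction on $|H|$.
\end{proof}

\subsubsection{The Euler polynomial}

An exponent in one variable is an integral combination of the polynomials $\binom nk$. Absorbing constant terms into the coefficients, we can write an expolynomial as $\sum_ic_i\,p^{f_i(n)}$ with $c_i\ne0$ and distinct $f_i$ vanishing at $0$. Such an expression is the same as a Laurent polynomial in the $p^{\binom nk}$, $k\ge1$.

The difference of two of the $f_i$ is a non-constant exponent, so its absolute value is at least $n-O(1)$. If the sum is non-empty and $f_1$ is eventually the largest exponent, it follows that
\begin{equation}\label{Dominant}
    \sum_ic_i\,p^{f_i(n)}=c_1\,p^{f_1(n)}\big(1+O(p^{-n})\big).
\end{equation}
In particular, the expression is determined by any infinite set of its values.

\begin{proof}[Proof of Theorem \ref{MainA}]
By Theorem \ref{Lurie}, the identity \eqref{Loop} and Lemma \ref{Primes}(3), we have for $n\ge0$
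\[
    \chi_n(X)=|\pi_0L_p^nX|=|L_p^nLX|=|L_p^{n+1}L_{p'}X|.
\]
By Proposition \ref{AllSpaces}, the last term is given by a single expression $\sum_ic_i\,p^{f_i(n)}$ for all $n\ge-1$. At $n=-1$ it is $|L_{p'}X|$, which equals $|X|$ for a $p$-space by Lemma \ref{Primes}(1). Uniqueness follows from \eqref{Dominant}. It remains to show that $\deg f_i\le d$.

First, no $f_i$ tends to $-\infty$. Indeed, let $R(n)$ be the sum of the terms for which it does, and let $N$ be a common denominator of the $c_i$. Since $\chi_n(X)$ is an integer, so is $NR(n)$ for large $n$. But $R(n)\to0$, so $R(n)=0$ for large $n$, and by \eqref{Dominant} there are no such terms.

Next, obstruction theory and Lemma \ref{Primes}(2) bound the number of homotopy classes of maps from $B\ZZ_p^n$ to a component of $X$ by $\prod_{k=1}^d|\pi_k|^{\binom nk}$. By \eqref{Dominant}, we have $f_1(n)=O(n^d)$. Since $0\le f_i(n)\le f_1(n)$ for large $n$, every $f_i$ has degree $\le d$.
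\end{proof}

\begin{proof}[Proof of Corollary \ref{MainB}]
Part (1) and the asymptotic formula in (2) follow from \eqref{Dominant}. We have just seen that every non-zero $f_i$ tends to $+\infty$, so $\chi_n(X)$ converges $p$-adically to the constant term of $E_X$.

For (3), an exponent extends to a continuous self-map of $\widehat\ZZ$, and also of $\ZZ_\ell$. The map $a\mapsto p^a\in\ZZ_\ell^\times$ extends continuously to $\widehat\ZZ$, and to $\ZZ_\ell$ when $\ell\mid p-1$. Thus the formula of Theorem \ref{MainA} defines the required extension, which takes values in $\ZZ_\ell$ because $\NN$ is dense. At a negative integer the formula gives a rational number that does not involve $\ell$. This number lies in $\ZZ_\ell$ for every $\ell\ne p$, and hence in $\ZZ[1/p]$.
\end{proof}

\section{Examples}\label{SecExamples}

\subsubsection{Cup products}

For $X=BG$, the polynomial $E_X\in\QQ[t_1]$ is the one provided by \cite[Theorem B]{HKR}. Several variables appear in the fibers of cohomology operations. These can be computed as in \cite[\S3]{Yan}, using the fact that each component of $L^nB^kC_p$ has cardinality $p^{-\binom{n-1}{k-1}}$.

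\begin{example}
Let $X$ be the fiber of the cup product $BC_p\times B^dC_p\to B^{d+1}C_p$. The number of pairs $(x,\omega)\in\FF_p^n\times\bigwedge^d\FF_p^n$ with $x\wedge\omega=0$ is
\[
    s(n)=p^{\binom nd}+(p^n-1)\,p^{\binom{n-1}{d-1}}.
\]
We have $\chi_n(X)=|L^{n+1}X|=p^{\binom nd-\binom n{d-1}-1}s(n+1)$, and therefore
\[
    E_X=\tfrac1p\,t_d\,(t_d+p\,t_1-1).
\]
At $n=-1$ this gives $p^{2(-1)^d-1}=|X|$.
\end{example}

\begin{example}\label{CupPower}
Let $X_{d,m}$ be the fiber of the $m$-th cup power $B^dC_p\to B^{md}C_p$. Theorems \ref{MainA} and \ref{MainC} show that $\chi_n(X_{d,m})$ and the number of $\omega\in\bigwedge^d\FF_p^n$ with $\omega^m=0$ are expolynomials for all $d$ and $m$. For $d=m=2$ and $p$ odd, the computation in \cite[\S3]{Yan} reads
\[
    E_{X_{2,2}}=\frac{p\,t_1+p^2\,t_1^{-1}-p-1}{p^2-1}\;t_3.
\]
So negative powers of the variables do occur.
\end{example}

\begin{rem}
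It matters that the source is a torus. For $p$ odd, a class $\sum a_ie_i\in H^2((S^2)^n;\FF_p)$ has square zero exactly when at most one $a_i$ is non-zero. It follows that
\[
    |\Map((S^2)^n,X_{2,2})|=\big(1+(p-1)n\big)\,p^{-n},
\]
which is not an expolynomial, by \eqref{Dominant}.
\end{rem}

\subsubsection{Ranks of tensors}

Let $R$ be a finite commutative ring of $p$-power order, such as a finite field or $\ZZ/p^k$. A \emph{restriction} of a tensor in $R^{n_1}\otimes\dots\otimes R^{n_s}$ is its image under a tensor product of linear maps between finitely generated free modules.

\begin{cor}\label{Tensors}
Let $r$ be a real valued function of tensors which does not increase under restriction. For every real $a$, the number of tensors $\tau\in R^{n_1}\otimes\dots\otimes R^{n_s}$ with $r(\tau)=a$ is an expolynomial in $(n_1,\dots,n_s)\in\NN^s$.
\end{cor}
\begin{proof}
The conditions $r\le a$ and $r<a$ define subfunctors of the polynomial group $(V_1,\dots,V_s)\mapsto V_1\otimes\dots\otimes V_s$. Apply Theorem \ref{MainC} to both.
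\end{proof}

Over a finite field this applies to tensor rank, subrank, slice rank, partition rank, analytic rank and asymptotic rank. The same argument applies to the strength of homogeneous polynomials of a fixed degree. For matrices of rank $a$ over $\FF_q$, the expolynomial is the classical one,
\[
    \prod_{i=0}^{a-1}\frac{(q^{n_1}-q^i)(q^{n_2}-q^i)}{q^a-q^i}.
\]

\begin{rem}
Invariance under invertible linear maps would not suffice. For example, $e(n)=|\mathrm{GL}_n(\FF_p)|$ satisfies $e(n+1)=p^n(p^{n+1}-1)\,e(n)$. If $e$ were an expolynomial, this identity would persist at $n=-1$ and give $e(0)=0$.
\end{rem}

\end{document}
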